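# Morley's theorem without choice: a counterexample and a simpler proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shelah's *Model theory without choice? Categoricity* asserts that Morley's theorem holds in ZF, with the usual characterization of uncountably categorical theories. We show that the characterization is not a theorem of ZF, if ZF is consistent. It holds exactly when there is an uncountable well-orderable set of reals. We then prove Morley's theorem itself in ZF, with a corrected characterization, using only textbook stability theory.

## 1. Introduction

We work in ZF. Models are well-orderable, and $T$ is a countable complete first-order theory with infinite models. Consider three conditions.

- **(A)** $T$ is categorical in some uncountable aleph.
- **(B)** $T$ is categorical in every uncountable aleph.
- **(C)** $T$ is $\omega$-stable and has no two-cardinal model, that is, no model $M$ with a definable set $D$ such that $\aleph_0\le |D|<|M|$.

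**Previous results.** In ZFC these conditions are equivalent, by Morley [9] and Baldwin–Lachlan [1]. Shelah [12, Theorem 1.1] showed that the equivalence needs only an uncountable well-orderable set of reals. This is the version quoted in the recent problem list [2, §6].

The main theorem of that paper [12, Theorem 2.1] asserts the equivalence in ZF alone, by the route (A)⇒(C)⇒(B). The argument uses indiscernibles in very large prime models, Hrushovski's theorem that unidimensional theories are superstable [6], Lachlan's theorem on countable models of superstable theories, and Kueker's conjecture for superstable theories [5]. I know of no other published proof.

**What is new.** That theorem cannot be proved as stated. Consider the hypothesis

- **(H)** Every well-orderable set of reals is countable.

It is consistent relative to ZF.

**Theorem 1 (ZF + H).** *Some countable complete theory is categorical in every uncountable aleph but is not $\omega$-stable.*

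So (A)⇒(B), the choiceless Łoś conjecture, needs a proof that does not pass through (C). We give one.

For stable $T$, write $\downarrow$ for forking independence. Call an uncountable model $M$ **full** if, for every finite $c\subseteq M$, every type $q$ over $c$, and every $B\subseteq M$ with $|B|<|M|$, some $b$ in $M$ realizes $q$ with $b\downarrow_c B$. In particular, a full model is $\aleph_0$-saturated.

**Theorem 2 (ZF).** *Conditions* (A) *and* (B) *are equivalent to each other and to*

- **(C′)** *Either* (C) *holds, or else* (H) *holds, $T$ is stable, and every uncountable model of $T$ is full.*

*They imply that $T$ is superstable and has no two-cardinal model.*

**Corollary 3 (ZF).** *Conditions* (A), (B), (C) *are equivalent for all $T$ if and only if there is an uncountable well-orderable set of reals.*

Completeness is no restriction in (A)⇔(B), by the Łoś–Vaught test. Thus every implication among (A), (B), (C) that is provable in ZF is proved here.

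The proof uses none of the four ingredients listed above. Categoricity in $\lambda$ makes all models of size $\lambda$ full (§4). This gives superstability (§5), and fullness passes to all models larger than the continuum (§6). Under (H), every uncountable model is then isomorphic to one explicitly constructed model (§§7–8).

**Credits.** The use of inner models and Lemma 4(i)–(iii) come from [12]. The word "full" is borrowed from Shelah's excellent classes. Lemma 5 is the standard internality argument [10, Chapter 7]. Section 7 draws on Shelah's stable systems [11, Chapter XII] and on the idea, used in [3], of copying a tuple into one face of a system. All these arguments are given in full.

## 2. The counterexample

Hypothesis (H) holds in Solovay's model [13], together with dependent choice. It also holds in the Feferman–Levy model [7, Theorem 10.6], which needs no large cardinal.

For the latter, as Miller [14] observed, it suffices that $\mathbb R$ is a countable union of countable sets there. Indeed, if $\omega_1$ injected into $\mathbb R$, so would the set ${}^\omega\omega_1$ of sequences. We could write ${}^\omega\omega_1=\bigcup_n C_n$ with each $C_n$ countable. But the function $n\mapsto\min(\omega_1\setminus\{f(n):f\in C_n\})$ lies in no $C_n$.

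*Proof of Theorem 1.* Let $T_0$ be the theory of $\mathbb F_2$-vector spaces $G$ with named subspaces
$$G=H_0\supset H_1\supset H_2\supset\cdots,\qquad [H_n:H_{n+1}]=2 .$$
The cosets of the $H_n$ form a binary tree of nonempty definable sets, so no completion of $T_0$ is $\omega$-stable.

Let $G\models T_0$ have uncountable cardinality $\mu$. All choices below use a well-ordering of $G$. Put $K=\bigcap_n H_n$ and pick $e_n\in H_n\setminus H_{n+1}$. Each $x\in G$ has a unique expansion $\varepsilon\in 2^\omega$ such that
$$x-\sum_{i<n}\varepsilon_i e_i\in H_n\quad\text{for all }n.$$
This injects the well-orderable set $G/K$ into $2^\omega$. By (H), $G/K$ is countable. Hence $G=K\oplus S$, where $S$ is countable and $K$ has a basis of size $\mu$. Moreover, $H_n=K\oplus(H_n\cap S)$.

For nonzero $x\in S$, let $v(x)$ be the $n$ with $x\in H_n\setminus H_{n+1}$. Gaussian elimination gives a basis of $S$ on which $v$ is injective (a special case of [4]). To see this, process a basis $b_0,b_1,\dots$ in order. While the current vector has the same value as an already processed vector, add that vector to it. Each addition strictly raises the value, so the processing of $b_k$ ends after at most $k$ additions.

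The value of a nonempty sum of distinct vectors from the new basis is the least of their values. Every $n$ is a value on $S$, so the basis can be listed as $(s_n)_{n<\omega}$ with $v(s_n)=n$. Therefore
$$G=K\oplus\bigoplus_{m<\omega}\mathbb F_2s_m,\qquad H_n=K\oplus\bigoplus_{m\ge n}\mathbb F_2s_m .$$
This determines $G$ from $\mu$, and such a model exists for every $\mu$. Since $T_0$ has no finite models, it is complete by the Łoś–Vaught test. ∎

**The gap in [12].** The proof there shows that models which are uncountable in $V$ are $\aleph_0$-saturated. It then applies the superstable case of Kueker's conjecture, a theorem of ZFC. To apply that theorem in an inner model $W$, one needs $\aleph_0$-saturation of all models which are uncountable *in $W$*. For $T_0$ this fails in every $W$. The model $(\mathbb F_2^{\,\omega})^W$ omits the type of a nonzero element of $\bigcap_nH_n$. Under (H), this model is countable in $V$.

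## 3. Conventions and standard facts

**Inner models.** Code $T$ as a subset of $\omega$, and take universes of models to be sets of ordinals. An *inner model* means a class $L[T,Y]$, where $Y$ is a set of ordinals. It satisfies ZFC, and alephs of $V$ are cardinals in it. Any finitely many models, subsets of models and maps between models lie in a common inner model.

Stability, $\omega$-stability, superstability and the absence of Vaughtian pairs are $\Pi^1_1$ properties of $T$. They have the same truth value in all inner models, and this is their meaning in $V$. Satisfaction is absolute. So is $\downarrow$, since dividing is expressed by the consistency of a set of formulas. Consequently, a model whose universe is an uncountable aleph is full if and only if it is full in every inner model containing it.

Call $T$ *small* if all its types over $\emptyset$ belong to one set that is countable in $L[T]$. In that case no new types over finite sets appear in larger universes.

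**Stability theory.** For stable $T$ we work in $T^{\rm eq}$, which affects neither categoricity nor fullness. Finite tuples are then elements. Juxtaposition denotes union, and $a\equiv_A b$ means $\operatorname{tp}(a/A)=\operatorname{tp}(b/A)$. In ZFC arguments, models are elementary submodels of a monster model, and $\mathfrak c=2^{\aleph_0}$.

We use the basic forking calculus of [10, Chapter 1] and [11, Chapter III]. This includes stationarity and definability of types over algebraically closed sets, canonical bases, and the Lascar inequalities for $U$-rank. We also use the following classical ZFC facts about countable stable theories.

- **(F1)** If $N$ is a model and $N\subseteq A$, there is a model $M\supseteq A$ of size $|A|$ such that $b\not\downarrow_N A$ for every $b\in M\setminus N$.

  Take $M$ locally atomic over $A$ ([8]; [11, Chapter IV]). A formula isolating the $(x=y)$-type of $b$ over $A$ has no solution in $N$, so it forks over $N$.

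- **(F2)** Suppose there is a *Vaughtian pair*: models $N\subsetneq N'$ in which some infinite $N$-definable set has the same points. Then in every uncountable cardinality there is a model with a countably infinite definable set of the same sort [8]. In particular, having no two-cardinal model is equivalent to having no Vaughtian pair.

- **(F3)** If $T$ is superstable, there are at most $\mathfrak c$ types over a set of size at most $\mathfrak c$. Shelah's rank $R=R^\infty$ is then an ordinal-valued, monotone, automorphism-invariant rank on consistent formulas. Let $R(a/A)$ be the least rank of a formula in $\operatorname{tp}(a/A)$. For $A\subseteq B$, we have $a\downarrow_AB$ if and only if $R(a/A)=R(a/B)$ [11, Chapters II–III].

## 4. First consequences of categoricity

**Lemma 4 (ZF).** *Suppose $T$ is categorical in an uncountable aleph $\lambda$. Then:*

(i) *$T$ is small;*

(ii) *either $T$ is $\omega$-stable or* (H) *holds;*

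(iii) *$T$ is stable;*

(iv) *every model of size $\lambda$ is full.*

*Proof.* In $L[T]$ fix an Ehrenfeucht–Mostowski template in a countable Skolem language. Let $E(X)$ be the resulting model of $T$, with skeleton $(a_x)_{x\in X}$. In every inner model, $E(\lambda)$ realizes only countably many types over any countable set [9].

(i) A type $p$ over $\emptyset$ is realized in some model of size $\lambda$ in $L[T,p]$. Hence it is realized in $E(\lambda)\in L[T]$.

(ii) Otherwise we have a binary tree of formulas over a countable set, and an $\omega_1^V$-sequence of distinct branches. In an inner model containing both, realize these branches in a model of size $\lambda$. That model is not isomorphic to $E(\lambda)$.

(iii) Suppose $T$ is unstable. Choose the template, with a skeleton of tuples, so that $\varphi(a_x,a_y)$ holds exactly when $x<y$. Let
$$X=(\lambda+1)\times\mathbb Q,\qquad X'=\sum_{\delta\le\lambda}(\delta+\delta^*),$$
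where $X$ is ordered lexicographically and $\delta^*$ is $\delta$ reversed. Work in an inner model containing an isomorphism $E(X)\cong E(X')$. Let $\theta\le\lambda$ be the $\omega_1$ of that inner model.

*Claim.* For every sequence $(c_i)_{i<\theta}$ of finite tuples in $E(X)$, there are an unbounded $S\subseteq\theta$ and a tuple $c$ in $E(X)$ such that $c_ic\equiv c_ic_j$ for all $i<j$ in $S$.

On an unbounded set $S$ we may write $c_i=\tau(a_{x_{i1}},\dots,a_{x_{in}})$, with $x_{i1}<\dots<x_{in}$ and $x_{il}=(\alpha_{il},r_l)$. Here the tuple of terms $\tau$ and the rationals $r_l$ do not depend on $i$. We may also assume that each sequence $(\alpha_{il})_{i\in S}$ is either constant, or strictly increasing with supremum $\beta_l$. Thin $S$ once more so that, for $i<j$ in $S$, every nonconstant coordinate $l$, and every $m$,
$$\alpha_{im}<\beta_l\ \Longrightarrow\ \alpha_{im}<\alpha_{jl}.$$
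Choose an integer $k$ with $n-k<\min_m r_m$. Put $y_l=x_{il}$ for constant $l$, and $y_l=(\beta_l,l-k)$ otherwise. Then $(\bar x_i,\bar y)$ and $(\bar x_i,\bar x_j)$ have the same order type for $i<j$ in $S$. So $c=\tau(a_{y_1},\dots,a_{y_n})$ proves the claim.

The claim transfers to $E(X')$. Let $(u_i)_{i<\theta}$ and $(v_i)_{i<\theta}$ be the increasing and decreasing halves of the summand $\theta+\theta^*$. Apply the claim to $c_i=(a_{u_i},a_{v_i})$. The first component $a$ of $c$ satisfies
$$\varphi(a_{u_i},a)\wedge\neg\varphi(a_{v_i},a)\quad\text{for all } i\in S.$$
But $a$ is built from finitely many indices, and for large $i$ none of them lies in $[u_i,v_i]$. Then $a_{u_i}\equiv_a a_{v_i}$, a contradiction.

(iv) In $L[T]$, use an $\omega$-chain to build a model $M$ of size $\lambda$ with the following property: every type over a finite $c\subseteq M$ has a $c$-independent sequence of realizations of length $\lambda$ in $M$. By (i), this covers all such types in $V$.

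Let $B\subseteq M$ have size less than $\lambda$. By local character in $L[T,B]$, at most $|B|+\aleph_0<\lambda$ terms of such a sequence fork with $B$ over $c$. So $M$ is full in $V$. Every model of size $\lambda$ is isomorphic to $M$. ∎

## 5. Superstability

Sections 5–7 are in ZFC. They will be applied in inner models.

**Lemma 5.** *Let $T$ be stable. Suppose $A\subseteq N$, $b\downarrow_AN$ and $b\not\downarrow_Na$. Then there are $e\in\operatorname{acl}(Ab)\setminus\operatorname{acl}(A)$ and finitely many $A$-conjugates $N_ia_i$ of $Na$ such that*
$$e\in\operatorname{dcl}\Big(\bigcup_iN_ia_i\Big)\qquad\text{and}\qquad e\downarrow_A\bigcup_iN_i .$$

*Proof.* Since $Na\not\downarrow_Ab$, the canonical base of $\operatorname{tp}(Na/\operatorname{acl}(Ab))$ contains some $e\notin\operatorname{acl}(A)$. This $e$ is definable over a finite part of a Morley sequence $(N_ia_i)$ in that type. The $N_i$ are independent over $Ab$, and each is independent from $b$ over $A$. Hence $\bigcup_i N_i\downarrow_Ab$. ∎

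**Proposition 6.** *Let $T$ be small and stable, and suppose all models of some uncountable size $\lambda$ are full. Then $T^{\rm eq}$ has no Vaughtian pair, and $T$ is superstable.*

*Proof.* An infinite definable set $D$ in a full model has the size of the model. Otherwise, apply fullness to a nonalgebraic type in $D$, with $B=D$. So (F2) rules out Vaughtian pairs.

*Step 1: there is an infinite $\emptyset$-definable set $Z$ whose elements all have finite $U$-rank.*

By smallness, the compact space of nonalgebraic 1-types over $\emptyset$ has an isolated point $q$. Let $\vartheta(x)$ isolate $q$ in that space.

There is a type $p$ of $U$-rank 1 over a countable model $N$. Indeed, by local character, one cannot pass to nonalgebraic forking extensions $\omega_1$ times. Let $I$ be a Morley sequence in $p$ of length $\lambda$, and take $M\supseteq NI$ as in (F1).

By fullness, some $b\in M$ realizes $q$ with $b\downarrow_\emptyset N$. Then $b\notin N$, so $b\not\downarrow_Na$ for a finite $a\subseteq I$. Lemma 5 with $A=\emptyset$ gives a nonalgebraic $e\in\operatorname{acl}(b)$ such that
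$$U(e)=U\Big(e\Big/\bigcup_i N_i\Big)\le\sum_iU(a_i/N_i)<\omega .$$
Let $\chi(y,b)$ isolate $\operatorname{tp}(e/b)$, with $\chi$ chosen so that $\chi(y,b')$ is algebraic for every $b'$. Let $Z$ be defined by $\exists x\,(\vartheta(x)\wedge\chi(y,x))$. It contains $e$, so it is infinite. Each element of $Z$ is algebraic or realizes $\operatorname{tp}(e)$.

*Step 2: every $b$ has finite $U$-rank.*

Let $A=\{e\in\operatorname{acl}(b):U(e)<\omega\}$. This set is algebraically closed by the Lascar inequalities. Suppose $b\notin A$. Take a model $N\supseteq A$ with $b\downarrow_AN$, and take $M\supseteq Nb$ as in (F1). Since $b\notin N$ and there is no Vaughtian pair, there is $a\in Z(M)\setminus N$. Then $b\not\downarrow_Na$.

Lemma 5 gives $e\in\operatorname{acl}(b)\setminus A$ and a finite $c$ with $e\downarrow_Ac$ and $e\in\operatorname{dcl}(cZ)$. Choose a formula $\psi(y,c)$, true of $e$, whose solutions all lie in $\operatorname{dcl}(cZ)$. They all have finite $U$-rank over $c$.

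By definability of $\operatorname{tp}(c/A)$, there is a formula $\delta(y)$ over a finite $A_0\subseteq A$ such that
$$\psi(e',c)\leftrightarrow\delta(e')\qquad\text{whenever } e'\downarrow_Ac .$$
Thus $\delta(e)$ holds. Take $e'\equiv_{A_0}e$ with $e'\downarrow_{A_0}Ac$. Then $\psi(e',c)$ holds, so $U(e/A_0)=U(e'/Ac)<\omega$. Since $U(A_0)<\omega$, we get $U(e)<\omega$. Hence $e\in A$, a contradiction. ∎

## 6. Fullness transfers

In this section and the next, $T$ is superstable.

A finite $e\subseteq B$ is a **base** for $\operatorname{tp}(b/B)$ if this type is the unique nonforking extension of $\operatorname{tp}(b/e)$ to $B$. Any larger finite subset of $B$ is then a base too. Being a base is absolute, since it says that a formula over $B$ lies in $\operatorname{tp}(b/B)$ exactly when adding it to $\operatorname{tp}(b/e)$ causes no forking over $e$.

A set is **finitely based over $B$** if the type over $B$ of each of its finite tuples has a base. We need three observations.

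- **(a)** If $e$ is a base for $\operatorname{tp}(ab/B)$, then $ea$ is a base for $\operatorname{tp}(b/Ba)$. This follows from transitivity of independence.

- **(b)** Suppose $B\subseteq B'$, $b\downarrow_BB'$, and $\operatorname{tp}(B'/B)$ is stationary. Then a base for $\operatorname{tp}(b/B)$ is a base for $\operatorname{tp}(b/B')$. Indeed, by symmetry, $\operatorname{tp}(b/B)$ has only one nonforking extension to $B'$.

- **(c)** If possibly infinite tuples $x,x'$ satisfy $x\downarrow_Ax'$ and $x\equiv_{\operatorname{acl}(A)}x'$, then $\operatorname{tp}(x/Ax')$ is stationary. Indeed, this type does not fork over $A$. It also specifies the class of $x$ in every $A$-definable equivalence relation with finitely many classes.

**Lemma 7.** *For every subset $A$ of a model $N$, there is a model $K$ with $A\subseteq K\subseteq N$ and $|K|\le|A|+\mathfrak c$, such that $N$ is finitely based over $K$. If $N$ is $\aleph_0$-saturated, $K$ can be taken $\aleph_0$-saturated.*

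*Proof.* Close off in $\omega$ steps so that, for each finite $e\subseteq K$, every type over $\operatorname{acl}(e)$ realized in $N$ is realized in $K$. Given $b\in N$, choose a finite $e\subseteq K$ with $b\downarrow_eK$, and $b'\in K$ with $b'\equiv_{\operatorname{acl}(e)}b$. By (c), $eb'$ is a base. ∎

**Lemma 8.** *Suppose there is no Vaughtian pair. Every model $N$ contains a finite $d$ with the following property. If $K\subsetneq K'$ are models and $d\subseteq K\subseteq N$, then some $a\in K'\setminus K$ satisfies $a\downarrow_dK$.*

*Proof.* Let $D$ have least rank among the infinite $N$-definable sets, and let $d$ be its parameters. Take $a\in D(K')\setminus K$. Every formula in $\operatorname{tp}(a/K)$ defines an infinite set. Hence $R(a/K)\ge R(D)\ge R(a/d)$. ∎

**Proposition 9.** *Under the hypotheses of Proposition 6, every model $N$ with $|N|>\mathfrak c$ is full.*

*Proof.* Let $c,q,B$ be as in the definition of fullness, and let $d$ be given by Lemma 8.

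*Reduction to countable models.* By Lemma 7, $N$ is finitely based over a submodel $K\supseteq Bcd$ with $|K|<|N|$. Apply Lemma 8 repeatedly to submodels of size less than $|N|$. This gives elements $a_i\in N\setminus K$, for $i<\mathfrak c^+$, with $a_i\downarrow_dKa_{<i}$. Let $J$ be a countably infinite set of them having the same type over $\operatorname{acl}(d)$.

Take a countable elementary substructure $(N_1,N_0)$ of the pair $(N,K)$ that contains $cdJ$, and that contains a base for $\operatorname{tp}(b/K)$ for each $b\in N_1$. Then $N_1\downarrow_{N_0}K$, the model $N_1$ is finitely based over $N_0$, and $J$ is a Morley sequence over $N_0$. It suffices to realize $q$ in $N_1$ independently from $N_0$ over $c$.

Extend $J$ to a maximal $N_0$-independent set $I\subseteq N_1\setminus N_0$. By Lemma 8, no proper submodel of $N_1$ contains $N_0I$.

Moreover, $N_1$ is finitely based over $N_0I$. Given $b\in N_1$, choose a finite $s\subseteq I$ with $b\downarrow_{N_0s}I$. Since $\operatorname{tp}(I/N_0s)$ is stationary, (a) and (b) apply.

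*Claim.* Every elementary map from $N_0I$ into an $\aleph_0$-saturated model extends to $N_1$.

Choose $b_0,b_1,\dots\in N_1$ as follows, writing $A_n=N_0Ib_{<n}$. At step $n$ we are given a consistent formula over $A_n$. Strengthen it to a consistent formula $\psi_n$ over $A_n$ of least rank, and let $b_n$ satisfy $\psi_n$. With the usual bookkeeping, $\bigcup_nA_n$ is a model, so it equals $N_1$.

By (a), $\operatorname{tp}(b_n/A_n)$ has a base $e$, which we take to contain the parameters of $\psi_n$. If $b'\equiv_eb_n$, then
$$R(b'/A_n)\ge R(\psi_n)\ge R(b'/e).$$
So $b'\downarrow_eA_n$, and hence $b'\equiv_{A_n}b_n$. Thus $\operatorname{tp}(b_n/A_n)$ is implied by its restriction to a finite set, and the map can be extended one $b_n$ at a time. This proves the claim.

*Comparison with a model of size $\lambda$.* Lengthen $J$ to a Morley sequence $J^*$ over $N_0$ of size $\lambda$, keeping $I^*=I\cup J^*$ independent over $N_0$. Take $M\supseteq N_0I^*$ as in (F1), over the model $N_0$. Since $M$ is full, some $b\in M$ realizes $q$ with $b\downarrow_cN_0$.

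By smallness and closing off, there is a countable $\aleph_0$-saturated model $M'$ with $N_0Ib\subseteq M'\subseteq M$, such that every element of $M'\setminus N_0$ forks over $N_0$ with $I'=I^*\cap M'$.

Map $J$ bijectively onto $J^*\cap M'$, and fix $N_0\cup(I\setminus J)$. This is an elementary bijection $N_0I\to N_0I'$. By the claim, it extends to an elementary embedding $f:N_1\to M'$.

Suppose $f$ is not onto. Lemma 8, transported by $f$, gives $a\in M'\setminus f(N_1)$ with $a\downarrow_df(N_1)$. Then $a\downarrow_{N_0}I'$, contrary to the choice of $M'$. So $f$ is onto, and $f^{-1}(b)$ is the required realization. ∎

## 7. A model built from small pieces

**Proposition 10.** *Let $T$ be superstable and $\mu$ an infinite cardinal. There are $\aleph_0$-saturated models $P_s$ of size at most $\mathfrak c$, indexed by the finite sets $s\subseteq\mu$ and increasing in $s$, with the following properties.*

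(i) *For each $\alpha<\mu$, every type over a finite $e\subseteq P_\emptyset$ has a realization in $P_{\{\alpha\}}$ that is independent from $\bigcup_{t\not\ni\alpha}P_t$ over $e$.*

(ii) *The model $P=\bigcup_sP_s$ is finitely based over the union of any subfamily of the $P_t$.*

*Proof.* *Construction.* Let $X=\Omega\sqcup\mu$, where $|\Omega|=\aleph_1$. We define algebraically closed sets $A^n_s$ for finite $s\subseteq X$. For any $F\subseteq X$, let $A^n_F$ be the union of the $A^n_s$ with $s\subseteq F$.

Put $A^0_s=\operatorname{acl}(\emptyset)$. At stage $n$, for each $s$ and each type $q$ over $A^n_s$, choose $g^n_{s,q}$ realizing the nonforking extension of $q$ to $A^n_X$. Choose this whole family to be independent over $A^n_X$. Put
$$A^{n+1}_s=\operatorname{acl}\big(A^n_s\cup\{g^n_{t,q}:t\subseteq s,\ q\in S(A^n_t)\}\big).$$
By (F3), $|A^n_s|\le\mathfrak c$. The set $M_F=\bigcup_nA^n_F$ realizes every type over each of its finite subsets, so it is an $\aleph_0$-saturated model. Define $P_s=M_{\Omega\cup s}$.

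Let $G^n_F$ be the set of the $g^n_{s,q}$ with $s\not\subseteq F$. By construction,
$$A^{n+1}_F\downarrow_{A^n_F}A^n_X\,G^n_F .\tag{1}$$

*Proof of* (i). Choose $n$ and a finite $s\subseteq\Omega$ with $e\subseteq A^n_s$. Let $q$ be a nonforking extension of the given type to $A^n_{s\cup\{\alpha\}}$. Then $g=g^n_{s\cup\{\alpha\},q}$ satisfies $g\downarrow_eA^n_X$. Apply (1) with $F=X\setminus\{\alpha\}$ at stages $n,n+1,\dots$. By transitivity, $g\downarrow_eM_F$.

*Symmetry.* Let $\sigma$ be a permutation of $X$, with set of fixed points $F$. We construct an automorphism of $P$ that maps each $M_s$ onto $M_{\sigma s}$ and fixes $M_F$ pointwise.

It is the union of elementary permutations $\sigma_n$ of $A^n_X$ which map each $A^n_s$ onto $A^n_{\sigma s}$ and fix $A^n_F$ pointwise. Start with $\sigma_0=\mathrm{id}$. Extend $\sigma_n$ to $G^n_F$ by
$$g^n_{s,q}\mapsto g^n_{\sigma s,\sigma_nq}.$$
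This is elementary by independence and stationarity. By (1) and stationarity over $A^n_F$, its union with the identity on $A^{n+1}_F$ is elementary. Any elementary extension of that union to the algebraic closure serves as $\sigma_{n+1}$.

*Copying.* Symmetry has the following consequence.

> **(2)** Let $v\subseteq u\subseteq\mu$ be finite and $C\subseteq P_u$ countable. Some automorphism $\pi$ of $P$ fixes $C\cap P_v$ pointwise and maps $C\cap P_t$ into $P_{t\cap v}$ for every $t\subseteq u$.

To prove it, choose a countable $\Omega_0\subseteq\Omega$ with $C\cap P_t\subseteq M_{\Omega_0\cup t}$ for all $t\subseteq u$. Then use a permutation that swaps $u\setminus v$ with a subset of $\Omega\setminus\Omega_0$ and fixes everything else.

For a union $B=\bigcup_{t\in\mathcal S}P_t$, write $B_v=\bigcup_{t\in\mathcal S}P_{t\cap v}$. This is a subset of $B\cap P_v$. By (2), $\operatorname{tp}(B/P_v)$ is finitely satisfiable in $B_v$. Hence
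$$B\downarrow_{B_v}P_v,\qquad\text{and }\operatorname{tp}(B/B_v)\text{ is stationary.}\tag{3}$$
For stationarity, note that this type has a $B_v$-invariant global extension, and all its global nonforking extensions are conjugate over $B_v$.

*Proof of* (ii). If $b\in P_s$, then by (3) and (b), a base for $\operatorname{tp}(b/B_s)$ is a base for $\operatorname{tp}(b/B)$. Since $B_s$ is a union of finitely many $P_t$, it suffices to treat finite unions. We use induction on the number of models. The empty union is trivial.

Suppose $P$ is finitely based over a finite union $B$. Let $Q=P_v$ and $b\in P$. Choose finite $d\subseteq B$ and $e\subseteq Q$ with $b\downarrow_{de}BQ$. Put $A=B_v\cup e$. By (3) and transitivity,
$$bB\downarrow_AQ .\tag{4}$$

For each formula $\varphi$, the nonforking extensions of $\operatorname{tp}(b/de)$ have only finitely many $\varphi$-types. So there is a countable $C\subseteq B$ such that distinct nonforking extensions to $BQ$ already differ over $CQ$. By (4), there is a countable $A_0\subseteq A$ with $bC\downarrow_{A_0}Q$.

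Apply (2) to $bC\cup\operatorname{acl}(A_0)$, with $u$ large enough to include the indices of all models involved. We obtain $b'\in Q$ and $C'\subseteq B_v$ such that
$$b'C'\equiv_{\operatorname{acl}(A_0)}bC .$$
By (c), $\operatorname{tp}(bC/A_0b'C')$ is stationary. Hence so is its nonforking extension $\operatorname{tp}(bC/Ab')$.

Let $\tilde b$ realize any nonforking extension of $\operatorname{tp}(b/Beb')$ to $BQ$. Then $\tilde b\downarrow_{de}BQ$, so (4) also holds for $\tilde b$. Since $\tilde bC\equiv_{Ab'}bC$, stationarity gives $\tilde bC\equiv_QbC$. By the choice of $C$, we get $\tilde b\equiv_{BQ}b$.

Thus $\operatorname{tp}(b/BQ)$ is the unique nonforking extension of $\operatorname{tp}(b/Beb')$. The latter type has a base, by the induction hypothesis and (a). That base is also a base for $\operatorname{tp}(b/BQ)$. ∎

## 8. Proof of Theorem 2

We return to ZF. The implication (B)⇒(A) is trivial.

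**(A)⇒(C′).** By Lemma 4, the hypotheses of Proposition 6 hold in every inner model. So $T$ is superstable and has no Vaughtian pair. This proves the last sentence of the theorem.

If $T$ is $\omega$-stable, then (C) holds. Otherwise (H) holds by Lemma 4(ii), so the continuum of every inner model is a countable ordinal of $V$. By Proposition 9, a model whose universe is an uncountable aleph is full in every inner model containing it. Hence it is full in $V$.

**(C′)⇒(B).** Let $\mu$ be an uncountable aleph. There is a model of size $\mu$ in $L[T]$. If (C) holds, any two models $N,N'$ with universe $\mu$ are isomorphic, by the Baldwin–Lachlan theorem in $L[T,N,N']$.

So assume the second alternative of (C′). The model $E(\mu)$ is full, so it realizes all types over $\emptyset$. Hence $T$ is small, as in Lemma 4(i). By Proposition 6, $T$ is superstable and has no Vaughtian pair.

In $L[T]$, fix $P=\bigcup_sP_s$ as in Proposition 10. Well-order the finite subsets of $\mu$ by
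$$t<s\iff t\neq s\ \text{ and }\ \max(s\mathbin\triangle t)\in s.$$
Write $P_{<s}=\bigcup_{t<s}P_t$. Each $s$ has fewer than $\mu$ predecessors, and the predecessors of $\{\alpha\}$ are the finite subsets of $\alpha$. We show that every model $N$ with universe $\mu$ is isomorphic to $P$.

*Setting up.* By (H), there is an inner model $W\supseteq L[T,N]$ in which the reals of $L[T,N]$ are countable. In $W$, choose $d\subseteq N$ as in Lemma 8. In $L[T,N]$, use Lemma 7 to choose an $\aleph_0$-saturated submodel $N_0\supseteq d$, of size at most the continuum, over which $N$ is finitely based.

Now work in $W$. There $N$ is full, $N_0$ and all the $P_s$ are countable, and $|P_{<s}|<\mu$. Bases are absolute, so $P$ is finitely based over each $P_{<s}$, and $N$ is finitely based over $N_0$. By smallness, $\aleph_0$-saturation and Proposition 10(i) also persist. In particular, there is an isomorphism $f:P_\emptyset\to N_0$ between countable saturated models. Enumerate $N$ as $(a_\alpha)_{\alpha<\mu}$.

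*Extending $f$.* We proceed by recursion on $s$. Suppose $f:P_{<s}\to N$ is elementary. Enumerate $P_s$ as $(b_n)_{n<\omega}$, and define $f(b_n)$ in turn. By (a), $\operatorname{tp}(b_n/P_{<s}b_{<n})$ has a base $e$. By fullness, $N$ contains a realization of $f(\operatorname{tp}(b_n/e))$ that is independent from $f(P_{<s}b_{<n})$ over $f(e)$. Taking it as $f(b_n)$ keeps $f$ elementary.

We make one special choice, when $s=\{\alpha\}$ and $a_\alpha\downarrow_{N_0}f(P_{<s})$. Let $e$ be a base for $\operatorname{tp}(a_\alpha/N_0)$. Then $\operatorname{tp}(a_\alpha/e)$ is stationary, and $a_\alpha\downarrow_ef(P_{<s})$. By Proposition 10(i), we may start the enumeration with a realization $b_0$ of $f^{-1}(\operatorname{tp}(a_\alpha/e))$ that is independent from $P_{<s}$ over $f^{-1}(e)$. Put $f(b_0)=a_\alpha$. This is elementary by stationarity.

*Surjectivity.* The recursion gives an elementary embedding $f:P\to N$. If it were not onto, Lemma 8 would give some $a_\alpha\notin f(P)$ with $a_\alpha\downarrow_df(P)$. Then $a_\alpha\downarrow_{N_0}f(P_{<\{\alpha\}})$, so $a_\alpha$ was put into the range at stage $\{\alpha\}$. This is a contradiction. Hence $N\cong P$. ∎

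Corollary 3 follows. If (H) fails, then (C′) is (C). If (H) holds, Theorem 1 separates (B) from (C).
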